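\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide,amssymb,dsfont,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\I}{\mathds{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\is}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\B}{\mathsf{B}}
\DeclareMathOperator{\C}{C}

\numberwithin{equation}{section}

\begin{document}

\title{Stability of Biprojections and of Idempotent States}
\author{Claude}
\date{Autonomous unpublished manuscript}

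\keywords{biprojection, idempotent state, intermediate subfactor, finite quantum group, quantum channel}

\subjclass[2020]{Primary: 46L37, Secondary: 46L67, 46L07, 81P47}

\begin{abstract}
Jaffe, Jiang, Liu, Ren and Wu conjectured that, for an irreducible subfactor $N\subset M$, a projection whose Fourier transform is close to a multiple of a projection is close to a biprojection. We show that this fails uniformly in the subfactor, that it holds with a linear estimate once the error is below a universal multiple of $[M:N]^{-1/2}$, and that this threshold is optimal. In depth two the index plays no role, so almost idempotent states on finite quantum groups are close to idempotent states with a universal constant. In general an almost biprojection is close to a compression of a subfactor of a slightly larger factor. Our counterexample also gives a negative answer to Kitaev's question on almost idempotent quantum channels.
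\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Idempotent states on quantum groups and biprojections of subfactors are the subject of an extensive literature, see e.g.~\cite{Bisch,BBS,FS,JLW,KS}. Both notions grow out of the fact that a non-empty subset of a finite group is a subgroup exactly when the Fourier transform of its indicator function is a multiple of a projection. For an irreducible subfactor $N\subset M$ of finite index, Bisch \cite{Bisch} showed that the non-zero projections in $N'\cap M_1$ with this property, the \emph{biprojections}, are the Jones projections $e_P$ of the intermediate subfactors $N\subset P\subset M$.

We are concerned with two questions about approximate versions of such objects. In the closing section of \cite{QFA}, Jaffe, Jiang, Liu, Ren and Wu conjectured that for each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property: if $x$ is within $\varepsilon'$ of a projection and its Fourier transform is within $\varepsilon'$ of a multiple of a projection, both in the $2$-norm, then $x$ is within $\varepsilon$ of a biprojection. (We leave aside the zero projection.) For one fixed subfactor this follows from compactness, so the substance of the problem is whether, and how, $\varepsilon'$ depends on the subfactor. Kitaev \cite{Kit} asked whether a unital completely positive map $\Phi$ on a matrix algebra with $\|\Phi^2-\Phi\|_\cb$ small is close to an idempotent unital completely positive map, with a bound independent of the dimension.

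We answer both questions. No universal $\varepsilon'$ exists. One can always take $\varepsilon'=c\min\{\varepsilon,[M:N]^{-1/2}\}$ with a universal $c>0$, and the power of the index cannot be improved. For subfactors of depth two one can take $\varepsilon'=c\min\{\varepsilon,1\}$. The example showing optimality also shows that the answer to Kitaev's question is negative.

Our method has a parallel in the work of Kasprzak and So{\l}tan \cite{KS}. They show that the support of a normal idempotent state is a group-like projection which determines the state, and they obtain new idempotent states as limits of convolution powers. We alternate two similar steps: take a convolution power, then pass to its approximate support. The main new point is that one round squares the error. The rigidity of the support expressed by \cite[Lemma 4.4]{KS} is in turn what rules out idempotents near our counterexample.

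Let us describe other related work. For groups, stability results of this kind go back to Fournier \cite{Fou}. For subfactors the exact extremizers of the basic Fourier inequalities were found in \cite{JLW}, a related iteration was studied in \cite{block}, and separation of exact biprojections was studied in \cite{BDLR,AGP}. To our knowledge no estimate for $\varepsilon'$ was available. Kitaev proved that an almost idempotent map factors approximately through a $\mathrm{C}^*$-algebra, and Section \ref{compr} is modeled on that result. It also uses the iteration of Johnson \cite{Joh} and a spectral projection argument in the style of Christensen \cite{Chr}. Removing a line from a representation is a known source of unstable approximate representations \cite{GH,BL}, and our example adapts this device.

Throughout, $N\subset M$ is an irreducible inclusion of $\mathrm{II}_1$ factors of finite index $\delta^2$. We write $\tau$ for the trace of $M$, $E$ for the expectation onto $N$, $e=e_N$, and $M_1\subset M_2$ for the basic constructions. We put $\sA=N'\cap M_1$ and $p^\perp=\I-p$. The symbol $\tr$ always denotes a normalized trace, and $\chi$ is the indicator function of $[\frac12,\infty)$. The constants $c,C>0$ and those implicit in $O(\cdot)$ are universal.

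Section \ref{prelim} collects the properties of convolution which we need. In Section \ref{round} we prove the stability theorems and apply them to idempotent states. Section \ref{example} contains the counterexample. In Section \ref{compr} we show that every almost biprojection arises, up to a small error, by compression as in that example.

\section{Convolution, Fourier transform and the defect}\label{prelim}

We refer to \cite{PP} for the basic construction. The map $a\otimes b\mapsto aeb$ identifies $M\otimes_NM$ with $M_1$. Let $T(aeb)=ab$ and $\Tr=\tau\circ T$, so that $\Tr(e)=1$. We take $L^s$-norms with respect to $\tau$ on $M$, $\Tr$ on $M_1$ and $\tr$ on $M'\cap M_2$. Fix $u_1,\dotsc,u_k\in M$ with $\sum_iu_ieu_i^*=\I$.

Each $x\in\sA$ restricts to an $N$-bimodule map $a\mapsto x(a)$ on $M$, not to be confused with the product $xa\in M_1$. The map $x\mapsto\bar{x}=Jx^*J$ is a trace preserving anti-automorphism of $\sA$, and
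\[
xae=x(a)e,\qquad eax=e\,\bar{x}(a).
\]
We call $x$ \emph{symmetric} if $\bar{x}=x$. By irreducibility $T(x)=\Tr(x)\I$ for $x\in\sA$, and $e$ is minimal and central in $\sA$. Non-zero projections in $\sA$ have trace at least $1$, so $\|x\|\leq\|x\|_2$.

The \emph{Fourier transform} of $y\in\sA$ is the $M$-bimodule map $\cF(y)\in M'\cap M_2$ on $L^2(M_1)$ given by $\cF(y)(aeb)=ayb$. The \emph{convolution} is $x*y=\cF(y)(x)$. The following facts are standard, see \cite{JLW}. Convolution is associative with unit $e$, preserves positivity, and satisfies
\[
(x*y)^*=x^**y^*,\qquad\overline{x*y}=\bar{y}*\bar{x},\qquad\Tr(x*y)=\Tr(x)\Tr(y).
\]
The map $\cF$ is a bijection onto $M'\cap M_2$ with $\cF(x*y)=\cF(y)\cF(x)$, $\cF(\bar{x}^*)=\cF(x)^*$ and $\tr\cF(x)=\Tr(ex)$. Moreover
\begin{gather}
\|\cF(x)\|_2=\|x\|_2,\qquad\|\cF(x)\|\leq\|x\|_1,\qquad\|x\|\leq\|\cF(x)\|_1,\label{HY}\\
\|x*y\|_s,\ \|y*x\|_s\leq\|x\|_1\|y\|_s\quad(s=1,2,\infty),\qquad\|x*y\|\leq\|x\|_2\|y\|_2.\label{young}
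\end{gather}
In the usual planar normalization the Fourier transform is divided by $\delta$ and the trace on $M'\cap M_2$ is multiplied by $\delta^2$. This does not change the distance from $\cF(x)$ to the multiples of a projection.

The \emph{defect} of a non-zero projection $p\in\sA$ is
\[
\eta(p)=\frac{\Tr\bigl(p^\perp(p*p)\bigr)}{\Tr(p)^2}.
\]
For a subset of a group it is the probability that the product of two of its elements falls outside it. Whenever $p$ is given we write $r=\Tr(p)$, $\eta=\eta(p)$ and $a_i=p(u_i)$.

\begin{lemma}\label{basic}
Let $x,y,z\in\sA$, $a\in M$, and let $p\in\sA$ be a non-zero projection. Then
\begin{enumerate}[\indent\rm(1)]
\item\label{b1} $\|ay\|_2=\|ya\|_2=\|a\|_2\|y\|_2$,
\item\label{b2} $T(yaz)=(y*\bar{z})(a)$ and $\Tr\bigl(x(y*\bar{z})\bigr)=\Tr\bigl(y(x*z)\bigr)$,
\item\label{b3} $p=\sum_ia_iea_i^*$, $\sum_ia_ia_i^*=r$, $\sum_i\is{a_i}{x(a_i)}=\Tr(px)$ and $\sum_i\is{a_i^*}{x(a_i^*)}=\Tr(\bar{p}x)$,
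\item\label{b4} $\sum_i\|p^\perp a_ip\|_2^2=\sum_i\|pa_ip^\perp\|_2^2=\eta r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad \eqref{b1}. This holds because $T(yy^*)$ and $T(y^*y)$ are scalars.

Ad \eqref{b2}. Since $y=\sum_iy(u_i)eu_i^*$, both sides of the first formula equal $\sum_iy(u_i)\bar{z}(u_i^*a)$. Writing $x=\sum_ib_iec_i$, both sides of the second equal $\sum_i\Tr(yb_izc_i)$.

Ad \eqref{b3}. Compress $\sum_iu_ieu_i^*=\I$ by $p$. Then apply $T$, or multiply by $x$ and apply $\Tr$. For the last formula use $\is{a^*}{x(a^*)}=\is{a}{\bar{x}(a)}$.

Ad \eqref{b4}. The first sum is $\Tr\bigl(p^\perp\sum_ia_ipa_i^*\bigr)=\eta r^2$. The two sums agree because $\|a_ip\|_2=\|pa_i\|_2$.
\end{proof}

We will often use two elementary facts. For self-adjoint $x$, the projection $\chi(x)$ is a nearest projection to $x$ in the $2$-norm. For projections $p,f$ we have
\[
\|p-f\|_2^2=\|f^\perp p\|_2^2+\|p^\perp f\|_2^2\geq|\Tr(p)-\Tr(f)|.
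\]

\begin{lemma}\label{symm}
Let $p$ be a projection with $\eta\leq2^{-14}$ and put $R=r^{-1}p*\bar{p}$. Then $R$ is symmetric and
\[
0\leq R\leq\I,\qquad\Tr(R)=r,\qquad\Tr(pR)=(1-\eta)r,\qquad\|p-R\|_2^2\leq2\eta r.
\]
The symmetric projection $p_1=\chi(R)$ satisfies $\|p-p_1\|_2^2\leq8\eta r$ and $\eta(p_1)\leq100\eta$.
\end{lemma}

\begin{proof}
The first three relations follow from \eqref{young} and Lemma \ref{basic}\eqref{b2}. They imply the fourth, and hence the bound on $\|p-p_1\|_2$. In particular $r_1=\Tr(p_1)$ satisfies $|r_1-r|\leq r/1000$.

By Lemma \ref{basic}\eqref{b1} the bilinear map $(x,y)\mapsto\bigl([x(u_i),y]\bigr)_i$ has norm at most $2$ for the $2$-norms. By Lemma \ref{basic}\eqref{b4} its value at $(p,p)$ has norm $\sqrt{2\eta}\,r$. Hence
\[
\sqrt{2\eta(p_1)}\,r_1\leq\sqrt{2\eta}\,r+2\sqrt{8\eta r}\,(\sqrt{r}+\sqrt{r_1}),
\]
which gives $\eta(p_1)\leq100\eta$.
\end{proof}

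Our estimates depend on the subfactor through a single number $\kappa$. We let $\kappa^{-1}$ be the least right $M$-dimension of a non-zero $N$-$M$-subbimodule of $L^2(M_1)$, that is
\[
\kappa^{-1}=\delta^2\min\bigl\{\tr(f)\bigm|f\in N'\cap M_2\text{ a non-zero projection}\bigr\}.
\]
The inclusion $N\subset M_2$ is extremal, so the local index formula gives $\delta^6\tr(f)^2\geq1$. Together with the choice $f=e$ this yields
\begin{equation}\label{kappa}
1\leq\kappa\leq\delta.
\end{equation}
In depth two, $N'\cap M_2$ is a factor of dimension $\delta^4$, and so $\kappa=1$.

\section{Rounding almost biprojections}\label{round}

\subsection{Projections of small defect}

\begin{theorem}\label{main}
Let $p\in\sA$ be a non-zero projection with $\eta(p)\leq2^{-21}\kappa^{-1}$. Then there is an intermediate subfactor $P$ such that
\[
\|p-e_P\|_2\leq200\sqrt{\eta(p)}\,\|p\|_2.
\]
\end{theorem}

By Lemma \ref{basic}\eqref{b4}, the sum $\sum_i\|[a_i,p]\|_2^2$ equals $2\eta r^2$. The next lemma shows that averaging makes this quantity quadratic in $\eta$.

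\begin{lemma}\label{key}
Let $p$ be a symmetric projection with $\eta\leq2^{-14}$ and let $R=r^{-1}p*p$. Then
\[
\sum_i\bigl\|[R(a_i),R]\bigr\|_2^2\leq32\kappa\eta^2r^2.
\]
\end{lemma}

\begin{proof}
For $b\in M$ we have $p^\perp bp=\sum_jp^\perp(ba_j)ea_j^*$. By Lemma \ref{basic}\eqref{b2} we also have $T(p^\perp bp)=r(b-R(b))$. Therefore
\[
S(b):=r^{-1}\cF(p)(p^\perp bp)-\bigl(b-R(b)\bigr)p=r^{-1}\sum_jp^\perp(ba_j)\,[p,a_j^*].
\]
The map $\cF(p)$ is $M$-bimodular and commutes with taking adjoints. Hence $[b,R]=r^{-1}\cF(p)\bigl([b,p]\bigr)$, and writing $[b,p]=p^\perp bp-(p^\perp b^*p)^*$ we get
\[
[b,R]=[b-R(b),p]+S(b)-S(b^*)^*.
\]
Subtracting $[b-R(b),R]$ gives
\begin{equation}\label{cocycle}
[R(b),R]=[b-R(b),p-R]+S(b)-S(b^*)^*.
\end{equation}

We estimate the three terms for $b=a_i$. We have $\sum_i\|a_i-R(a_i)\|_2^2=\Tr\bigl(p(\I-R)^2\bigr)\leq\eta r$. So Lemmas \ref{basic}\eqref{b1} and \ref{symm} give
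\begin{equation}\label{first}
\sum_i\bigl\|[a_i-R(a_i),p-R]\bigr\|_2^2\leq8\eta^2r^2.
\end{equation}

Consider the matrix $D=[p^\perp(a_i^*a_j)]\in M_k(M)$. By Lemma \ref{basic}\eqref{b4}
\begin{equation}\label{HS}
\sum_{i,j}\|D_{ij}\|_2^2=\sum_i\|p^\perp a_i^*p\|_2^2=\eta r^2.
\end{equation}
For $y\in N$ put $\pi(y)=[E(a_i^*ya_j)]$. Since $\sum_ja_jE(a_j^*b)=p(b)$ for all $b\in M$, both $\pi(y)D$ and $D\pi(y)$ equal $[p^\perp(a_i^*ya_j)]$. The map $(b_j)_j\mapsto\sum_ja_jeb_j$ embeds $\pi(\I)L^2(M)^{\oplus k}$ into $L^2(M_1)$ as an $N$-$M$-bimodule. Hence each non-zero spectral projection of $D^*D$ under $\pi(\I)$ has trace at least $\kappa^{-1}$, and \eqref{HS} gives $\|D\|^2\leq\kappa\eta r^2$. Consequently
\[
\sum_i\|S(a_i^*)\|_2^2\leq r^{-2}\|D\|^2\sum_j\bigl\|[p,a_j^*]\bigr\|_2^2\leq2\kappa\eta^2r^2.
\]

The map $S:L^2(M)\to L^2(M_1)$ is bounded and $N$-bimodular, so $S^*S\in\sA$. As $p$ is symmetric, Lemma \ref{basic}\eqref{b3} shows that $\sum_i\|S(a_i)\|_2^2=\sum_i\|S(a_i^*)\|_2^2$. Inserting these bounds and \eqref{first} into \eqref{cocycle}, we bound the square root of the required sum by $(\sqrt8+2\sqrt{2\kappa})\eta r\leq\sqrt{32\kappa}\,\eta r$.
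\end{proof}

\begin{proposition}\label{step}
In the situation of Lemma \ref{key} put $Q=r^{-1}R*R$ and $p'=\chi(Q)$. Then $p'$ is symmetric and
\[
\|p'-p\|_2^2\leq72\eta r,\qquad\eta(p')\leq2^{12}\kappa\eta^2.
\]
\end{proposition}

\begin{proof}
The element $Q$ is symmetric, and hence so is $p'$. By \eqref{young} we have $\|Q-R\|_2\leq2\|R-p\|_2$. Thus
\[
\|p'-p\|_2\leq2\|Q-p\|_2\leq6\sqrt{2\eta r}.
\]
In particular $r'=\Tr(p')\geq0.99\,r$.

Let $t=r^{-1}\|R\|_2^2$, so that $t\geq(1-\eta)^2$, and put $G=t\I-Q$. By Lemma \ref{basic} we have $\|[b,R]\|_2^2=2r\is{b}{G(b)}$ for $b\in M$. Hence $G\geq0$, and Lemma \ref{key} says that $\rho=RpR$ satisfies
\begin{equation}\label{rho}
\Tr(\rho G)\leq16\kappa\eta^2r.
\end{equation}

We claim that for positive $x\in\sA$
\begin{equation}\label{double}
\Tr\bigl((x*x)G\bigr)\leq4\Tr(x)\Tr(xG).
\end{equation}
We may assume $\Tr(x)=1$. Then $\Lambda:y\mapsto x*y$ is a contraction of $(\sA,\|\cdot\|_2)$. By Lemma \ref{basic}\eqref{b2}
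\[
r\Tr(xG)=\is{R}{(1-\Lambda)R},\qquad r\Tr\bigl((x*x)G\bigr)=\is{R}{(1-\Lambda^2)R}.
\]
Now $1-\Lambda^2=2(1-\Lambda)-(1-\Lambda)^2$, while both $\|(1-\Lambda)R\|_2^2$ and $\|(1-\Lambda^*)R\|_2^2$ are at most $2\is{R}{(1-\Lambda)R}$. This proves \eqref{double}.

Put $\sigma=r^{-1}\rho*\rho$. From $\rho-R=(R-p)pR-p^\perp(R-p)$ and \eqref{young} we obtain
\[
\|\sigma-Q\|\leq r^{-1}\|\rho-R\|_2\bigl(\|\rho\|_2+\|R\|_2\bigr)\leq4\sqrt{2\eta}\leq\tfrac14.
\]
Therefore $p'\sigma p'\geq\frac14p'$. Since $G$ is positive and commutes with $p'$, \eqref{rho} and \eqref{double} give
\[
\Tr(p'G)\leq4\Tr(\sigma G)\leq256\kappa\eta^2r.
\]
Finally $G\geq(t-\frac12)p'^\perp\geq0.49\,p'^\perp$. Applying \eqref{double} to $p'$ we conclude that
\[
0.49\,\eta(p')\,r'^2\leq\Tr\bigl((p'*p')G\bigr)\leq1024\kappa\eta^2rr',
\]
and the bound on $\eta(p')$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
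The projection $p_1$ of Lemma \ref{symm} has defect at most $100\eta\leq2^{-14}\kappa^{-1}$. Apply Proposition \ref{step} repeatedly, starting from $p_1$. Each step divides the defect by at least $4$ and multiplies the trace by at most $1.005$. Summing a geometric series, we see that the projections converge to a non-zero symmetric projection $f$ with $\eta(f)=0$ and
\[
\|p-f\|_2\leq\sqrt{8\eta r}+18\sqrt{\eta(p_1)\Tr(p_1)}\leq200\sqrt{\eta r}.
\]

The space $P=f(M)$ is a weakly closed, self-adjoint $N$-bimodule generated by the elements $f(u_i)$. By Lemma \ref{basic}\eqref{b4} these elements multiply $P$ into itself, so $P$ is an algebra. It contains $\sum_if(u_i)f(u_i)^*=\Tr(f)\I$, and therefore contains $N$. Thus $P$ is an intermediate subfactor and $f=e_P$.
\end{proof}

\subsection{The Fourier transform}

Near a biprojection the convolution square varies only to second order.

\begin{lemma}\label{second}
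Let $p\in\sA$ be a projection, let $f=e_P$ and $s=\Tr(f)$. Then
\[
\|p*p-sf\|_l\leq3(r+s)^{1/l}\|p-f\|_2^2,\qquad l=1,2.
\]
\end{lemma}

\begin{proof}
If $x=fx$ then the elements $x(u_i)$ lie in $P$ and commute with $f$. Hence
\[
x*f=\sum_ix(u_i)fu_i^*=fT(x)=\Tr(x)f.
\]
Taking adjoints, the same holds if $x=xf$. In particular $f*f=sf$.

Let $v=p-f$. Then $v=fv+f^\perp vf+f^\perp pf^\perp$, so
\[
v*f=-\Tr(fp^\perp)f+(f^\perp pf^\perp)*f.
\]
By \eqref{young} this gives $\|v*f\|_l\leq\|v\|_2^2\,s^{1/l}$. The same bound holds for $f*v$, since $\overline{f*v}=\bar{v}*f$. Lastly $v$ is supported on $p\vee f$, so $\|v\|_1\leq\sqrt{r+s}\,\|v\|_2$ and $\|v*v\|_l\leq(r+s)^{1/l}\|v\|_2^2$.
\end{proof}

\begin{theorem}\label{conj}
Let $p\in\sA$ be a non-zero projection, $q\in M'\cap M_2$ a projection and $\lambda\in\CC$. If
\[
\|\cF(p)-\lambda q\|_2\leq\varepsilon\leq c\,\kappa^{-1},
\]
then $\|p-e_P\|\leq\|p-e_P\|_2\leq C\varepsilon$ for some intermediate subfactor $P$.
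\end{theorem}

\begin{proof}
Let $y=\cF^{-1}(\lambda q)$ and $\mu=\Tr(ey)=\lambda\tr(q)$. We have $\|y-p\|\leq\|y-p\|_2\leq\varepsilon$, so \eqref{HY} gives $|\mu|\geq\|y\|\geq1-\varepsilon$. Also $\mu$ is within $\varepsilon$ of $\Tr(ep)\in\{0,1\}$. Hence $|\mu-1|\leq\varepsilon$. Since $\bar\lambda\mu=\|y\|_2^2=r(1+O(\varepsilon))$, we find that $\lambda=r(1+O(\varepsilon))$.

With $z=\cF(p)-\lambda q$ we have $\cF(p)^2-\lambda\cF(p)=\cF(p)z-\lambda zq^\perp$. Therefore
\begin{equation}\label{square}
\|p*p-\lambda p\|_2\leq(r+|\lambda|)\varepsilon.
\end{equation}
It follows that $\Tr\bigl(p(p*p)\bigr)=r^2(1+O(\varepsilon))$, that is $\eta=O(\varepsilon)$. Theorem \ref{main} now provides $f=e_P$ such that $v=p-f$ satisfies $\|v\|_2^2=O(\varepsilon r)$. In particular $s=\Tr(f)=r(1+O(\varepsilon))$.

The norm $\|\lambda p-sf\|_2$ dominates both $|\lambda|\|f^\perp p\|_2$ and $s\|p^\perp f\|_2$. By \eqref{square} and Lemma \ref{second}
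\[
\tfrac12r\|v\|_2\leq\|\lambda p-sf\|_2\leq O(\varepsilon r)+O(\sqrt{\varepsilon}\,r)\|v\|_2.
\]
For small $c$ this gives $\|v\|_2=O(\varepsilon)$.
\end{proof}

In view of \eqref{kappa} and the triangle inequality, Theorem \ref{conj} gives the values of $\varepsilon'$ announced in Section \ref{intro}.

\subsection{Almost idempotent states}

\begin{theorem}\label{states}
Let $h\in\sA$ be positive with $\Tr(h)=1$ and $\|h*h-h\|_1\leq\theta\leq c\,\kappa^{-1}$. Then there is an intermediate subfactor $P$ with
\[
\bigl\|h-[P:N]^{-1}e_P\bigr\|_1\leq C\theta.
\]
\end{theorem}

\begin{proof}
In the Banach algebra $(\sA,*,\|\cdot\|_1)$ use the binomial series to define
\begin{equation}\label{sign}
g=\tfrac12\Bigl(e+(2h-e)*\bigl(e+4(h*h-h)\bigr)^{-1/2}\Bigr).
\end{equation}
Then $g*g=g=g^*$, $\Tr(g)=1$ and $\|g-h\|_1=O(\theta)$. Put $b=\|g\|$ and $x=g/b$. By \eqref{young} we have $b=\|g*g\|\leq\|g\|_2^2$. Thus
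\[
\Tr(x^2)\geq b^{-1}=\Tr(x),\qquad\Tr|x|\leq(1+O(\theta))b^{-1}.
\]
On $[-1,1]$ we have $|t-\chi(t)|\leq2(|t|-t^2)+(|t|-t)$. So the projection $p=\chi(x)$ satisfies $\|g-bp\|_1=O(\theta)$.

It follows that $br=1+O(\theta)$, and that both $r^{-1}p$ and $r^{-2}p*p$ are within $O(\theta)$ of $h$ in the $1$-norm. Hence $\eta=O(\theta)$. Theorem \ref{main} gives $f=e_P$ with $\|p-f\|_2^2=O(\theta r)$, so $s=[P:N]=r(1+O(\theta))$. By Lemma \ref{second} we have $\|r^{-2}p*p-s^{-1}f\|_1=O(\theta)$.
\end{proof}

\begin{corollary}
For every state $\mu$ on a finite quantum group $\GG$ there is an idempotent state $\omega$ on $\GG$ with $\|\mu-\omega\|\leq C\|\mu*\mu-\mu\|$.
\end{corollary}

\begin{proof}
There is an irreducible subfactor of depth two with $\sA=\C(\GG)$, for which $h\mapsto\Tr(h\,\cdot)$ carries $*$ to the convolution of functionals \cite{KLS}. Here $\kappa=1$, so Theorem \ref{states} applies when $\|\mu*\mu-\mu\|\leq c$. Otherwise the claim is trivial after enlarging $C$.
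\end{proof}

\section{A counterexample}\label{example}

Fix $d\geq2$ and put $\delta=d^2-1$. Give $M_d$ the inner product $\tr(x^*y)$, let $V\subset M_d$ be the space of traceless matrices, and let $\Pi$ be the projection onto $V$. The Weyl unitaries form an orthonormal basis $W$ of $M_d$, and $W\setminus\{\I\}$ is a basis of $V$. Define
\[
\Gamma:M_d\longrightarrow\B(V),\qquad\Gamma(x)v=\Pi(xv).
\]
This map is unital, completely positive and preserves normalized traces. Hence so does its adjoint $\Gamma^\dagger$ with respect to these traces. We have
\[
\tr\bigl(\Gamma(x)^*\Gamma(y)\bigr)=\frac1\delta\sum_{w\in W\setminus\{\I\}}\Bigl(\tr(x^*y)-\overline{\tr(xw)}\tr(yw)\Bigr)
=\Bigl(1-\frac1\delta\Bigr)\tr(x^*y)+\frac1\delta\,\overline{\tr(x)}\tr(y).
\]
Let $p$ be the orthogonal projection of $\B(V)$ onto $\Gamma(M_d)$, and $e$ the one onto the scalars. The computation above shows that $p$ has rank $d^2$ and that
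\begin{equation}\label{Phi}
\Phi:=\Gamma\Gamma^\dagger=(1-\delta^{-1})p+\delta^{-1}e,\qquad\Phi^2-\Phi=-\delta^{-1}(\Phi-e).
\end{equation}
Using right instead of left multiplication we obtain $\Gamma'$, $\Phi'$ and a projection $q$ satisfying the same relations.

\subsection{Subfactors}

The group $G=\mathrm{PU}(d)$ acts irreducibly on $V$ by conjugation. For a minimal action of $G$ on the hyperfinite $\mathrm{II}_1$ factor $\mathcal{R}$, the inclusion
\[
N=\mathcal{R}^G\subset M=\bigl(\mathcal{R}\otimes\B(V)\bigr)^G
\]
is irreducible of index $\delta^2$, and its standard invariant is known \cite{Was}. The algebra $\sA$ consists of the $G$-equivariant operators on the Hilbert space $\B(V)$, with the usual trace. Convolution is the restriction of the product
\[
\rk{X}{Y}*\rk{X'}{Y'}=\rk{XX'}{YY'}.
\]
The biprojections are the projections onto $G$-invariant unital $*$-subalgebras of $\B(V)$. Note that $p,\Phi\in\sA$.

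\begin{theorem}\label{counter}
The only biprojections of this subfactor are $e$ and $\I$. Each of them is at distance $1$ from $p$ in norm, and at distance at least $\sqrt{\delta}$ in the $2$-norm. Nevertheless $\eta(p)\leq3/\delta$, and there is a projection $\hat{q}\in M'\cap M_2$ with
\[
\|\cF(p)-\delta\hat{q}\|_2\leq2/\delta.
\]
\end{theorem}

\begin{proof}
The connected group $G$ acts trivially on the center of an invariant subalgebra. By irreducibility such a subalgebra is a factor, so it corresponds to a decomposition $V=V_1\otimes V_2$ into representations of $\mathrm{SU}(d)$. Non-trivial representations of $\mathrm{SU}(d)$ have dimension at least $d$, while $\dim V<d^2$. Hence one of the $V_i$ is one-dimensional. The claims about distances follow from $e\leq p\leq\I$ and $\Tr(p)=\delta+1$.

Let $K\bigl(\rk{X}{Y}\bigr)$ be the operator $Z\mapsto XZY^*$ on $\B(V)$. On $\sA$ we have
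\[
K(x*y)=K(x)K(y),\qquad K(\bar{x}^*)=K(x)^*,\qquad\tr K(x)=\Tr(ex).
\]
So $\cF\circ K^{-1}$ is a trace preserving anti-isomorphism of $K(\sA)$ onto $M'\cap M_2$.

We have $\Phi=\sum_{w\in W}\rk{\Gamma(w)}{\Gamma(w)}$. Averaging over conjugation by the left multiplications by $w\in W$ is the trace preserving expectation of $\B(M_d)$ onto the right multiplications. It sends $Z\in\B(V)$ to the right multiplication by $\delta d^{-2}\Gamma'^\dagger(Z)$. Therefore
\[
K(\Phi)(Z)=\sum_{w\in W}\Gamma(w)Z\Gamma(w)^*=\delta\,\Phi'(Z).
\]
In particular $q$, being a spectral projection of $\Phi'$, lies in $K(\sA)$. Since $K(e)=\I$, formula \eqref{Phi} yields
\[
K(p)=\frac{\delta^2\Phi'-\I}{\delta-1}=\delta q+\frac{\delta e-\I}{\delta-1}.
\]
The last term has $2$-norm $\bigl(2/(\delta(\delta-1))\bigr)^{1/2}\leq2/\delta$ for the normalized trace. We take $\hat{q}=\cF(K^{-1}(q))$. Finally \eqref{square} with $\lambda=\delta=r-1$ gives $\eta\leq r^{-1}+4\delta^{-1}r^{-1/2}\leq3/\delta$.
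\end{proof}

\begin{remark}
Letting $d\to\infty$, we see that the conjecture of \cite{QFA} admits no $\varepsilon'$ valid for all irreducible subfactors. We also see that the thresholds in Theorems \ref{main} and \ref{conj} are optimal up to the constant. The same is true of Theorem \ref{states}. Indeed, $h=\Phi/\delta$ has trace $1$ and $K(h)=\Phi'$, so $h*h-h=-\delta^{-1}(h-\delta^{-2}\I)$ has $1$-norm at most $2/\delta$. Yet $h$ is at distance at least $1$ from both $e$ and $\delta^{-2}\I$.
\end{remark}

\subsection{Quantum channels}

The support argument in the next proof is the one used in \cite[Lemma 4.4]{KS}; for idempotent maps it goes back to \cite{CE}.

\begin{theorem}\label{kitaev}
The map $\Phi$ on $\B(V)\cong M_\delta$ is unital, completely positive and trace preserving, and $\|\Phi^2-\Phi\|_\cb\leq2/\delta$. Every idempotent unital completely positive map $\Psi$ on $\B(V)$ satisfies
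\[
\|\Phi-\Psi\|_\cb\geq\|\Phi-\Psi\|\geq\tfrac16-\tfrac1\delta.
\]
\end{theorem}

\begin{proof}
The first statement follows from \eqref{Phi}. Put $\beta=\|\Phi-\Psi\|+\delta^{-1}$. We may assume $\beta<1$. Let $s$ be the support of the state $\tr\circ\Psi$. Then $\Psi(s^\perp)=0$, so $\tr(s^\perp)=\tr\Phi(s^\perp)\leq\beta$. Hence some $w\in W\setminus\{\I\}$ satisfies $\|sw\|^2\geq1-\beta$.

Let $X=\Gamma(w^*)$. Since $w$ is unitary, $X^*X=\I-\rk{w}{w}$. Moreover
\[
\tr\bigl(\Gamma(x)^*\rk{w}{w}\bigr)=\delta^{-1}\tr(x^*),\qquad x\in M_d,
\]
so $\Phi(X^*X)=(1-\delta^{-1})\I$. By \eqref{Phi} we also have $\Phi(X)=(1-\delta^{-1})X$.

The contraction $Y=\Psi(X)$ therefore satisfies $\|Y-X\|\leq\beta$. This gives
\[
\|Y^*Y-X^*X\|\leq2\beta,\qquad\Psi(Y^*Y)\geq(1-3\beta)\I.
\]
As $\Psi(Y)=Y$, the element $\Psi(Y^*Y)-Y^*Y$ is positive by the Schwarz inequality. It is annihilated by $\Psi$, so its compression by $s$ vanishes. For the unit vector $\zeta=sw/\|sw\|$ we obtain
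\[
1-3\beta\leq\is{\zeta}{Y^*Y\zeta}\leq\is{\zeta}{X^*X\zeta}+2\beta=1-\|sw\|^2+2\beta\leq3\beta.
\]
Thus $\beta\geq\frac16$.
\end{proof}

\section{Almost biprojections as compressions}\label{compr}

In Section \ref{example} we compressed a genuine subalgebra of $\B(M_d)$ by the projection $\Pi$, whose trace is close to $1$. The next theorem shows that this is the only way in which stability can fail. Its constants do not involve $\kappa$. We do not claim that its exponents are optimal.

\begin{theorem}\label{flex}
Let $p\in\sA$ be a non-zero projection with $\eta\leq c$. Then there are $\mathrm{II}_1$ factors $N\subset P\subset\widetilde{M}$, with $N\subset P$ irreducible of finite index, and a projection $f\in N'\cap\widetilde{M}$ such that
\begin{enumerate}[\indent\rm(1)]
\item $\tr(f)\geq1-C\eta^{1/2}$,
\item the map $y\mapsto yf$ on $N$ extends to an isomorphism of $M$ onto $f\widetilde{M}f$,
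\item under this identification the projection $\widetilde{p}\in\sA$ onto $fPf$ satisfies $\|\widetilde{p}-p\|_2\leq C\eta^{1/4}\|p\|_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=\eta^{1/4}$. Multilinear maps will be evaluated on rectangular matrices by formal matrix multiplication, and measured in the resulting completely bounded norm.

\emph{Step 1: an almost associative product.} The element $R=r^{-1}p*\bar{p}$ acts on $M$ as the unital completely positive map $b\mapsto r^{-1}T(pbp)$. Let $\pi_0(b)=[E(u_i^*bu_j)]$, and consider the columns $v=(a_j^*p)_j$ and $w=(pu_j^*p)_j$ over $M_1$. Direct computation gives
\[
v^*\pi_0(b)v=r\,pR(b)p,\qquad w^*\pi_0(b)w=r\,pbp,\qquad v^*w=p(p*p)p.
\]
Hence $T\bigl((v-w)^*(v-w)\bigr)=2\eta r^2$. Applying $T$ to the first two formulas and using the Cauchy--Schwarz inequality, we get $\|R^2-R\|_\cb\leq2\sqrt{2\eta}$. The series \eqref{sign}, taken with respect to composition, then shows that $\|\chi(R)-R\|_\cb=O(\beta^2)$.

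By Lemma \ref{symm} we may replace $p$ by $\chi(R)$, keeping $R$ and $\beta$ unchanged. Now $p$ is symmetric, $p(\I)=\I$, $\|p-R\|_\cb=O(\beta^2)$ and $\eta(p)=O(\beta^4)$. Let $B=p(M)$ and $m_0(x,y)=p(xy)$.

The form $\{x,y\}=R\bigl(R(x^*y)-R(x)^*R(y)\bigr)$ on matrices over $M$ is positive. For a contraction $z$ over $B$ we have $\{z,z\}=O(\beta^2)$. If $p(b)=0$, the Cauchy--Schwarz inequality gives
\[
p(bz)=\{b^*,z\}+O(\beta^2\|b\|)=O(\beta\|b\|).
\]
Taking $b=xy-p(xy)$, and using the adjoint statement, we see that the associator of $m_0$ has norm $O(\beta)$.

\emph{Step 2: an associative product.} Consider products $m(x,y)=x\cdot y$ on $B$ which are $N$-balanced and $N$-bimodular, have unit $\I$, and satisfy $(x\cdot y)^*=y^*\cdot x^*$. The product $m_0$ is of this kind. Suppose that $m-m_0$ and the associator $\alpha(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$ both have norm at most $\gamma\leq1$. Let $\ba$ be the row $(a_i)_i$, which has norm $\sqrt{r}$, and put
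\[
\psi(x,y)=r^{-1}\ba\cdot\alpha(\ba^*,x,y).
\]
Then $\|\psi\|=O(\|\alpha\|)$. The map $\psi$ is $N$-balanced and $N$-bimodular, and it vanishes if either argument is $\I$.

Expanding the associators shows that
\[
\alpha(\ba^*\cdot x,y,z)-\alpha(\ba^*,x\cdot y,z)+\alpha(\ba^*,x,y\cdot z)=\ba^*\cdot\alpha(x,y,z)+\alpha(\ba^*,x,y)\cdot z.
\]
Multiply this on the left by $r^{-1}\ba$. Use $m_0(\ba,\ba^*)=r$ together with the identity
\[
\sum_ia_i\otimes p(a_i^*x)=\sum_ip(xa_i)\otimes a_i^*
\]
in $B\otimes_NB$, whose two sides both correspond to $pxp\in M_1$. Each exchange of $m$ with $m_0$, and each change of brackets, costs $O(\gamma\|\alpha\|)$. We obtain
\[
\alpha(x,y,z)+\psi(x\cdot y,z)+\psi(x,y)\cdot z-\psi(x,y\cdot z)-x\cdot\psi(y,z)=O(\gamma\|\alpha\|).
\]
Taking adjoints, the same holds for $\psi^\sharp(x,y)=\psi(y^*,x^*)^*$. So $m+\frac12(\psi+\psi^\sharp)$ is a product of the same kind, and its associator has norm $O(\gamma\|\alpha\|)$. For small $c$ the iteration starting at $m_0$ at least halves the associator at each step. It converges to an associative product $m$ with $\|m-m_0\|=O(\beta)$. Let $P=(B,m)$.

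\emph{Step 3: $P$ is a factor.} There is a self-adjoint $g\in p\sA p$ with $E(x^*\cdot y)=E(x^*g(y))$ for $x,y\in B$. Let $g_0\leq p$ be a spectral projection of $g$ with eigenvalue $t$, and let $\mathbf{b}$ be the row $(\bar{g}_0(u_i))_i$. By Lemma \ref{basic}\eqref{b3} we have $\tau(\mathbf{b}\cdot\mathbf{b}^*)=t\Tr(g_0)$ and $\mathbf{b}\mathbf{b}^*=\Tr(g_0)$. Hence $\|g-p\|=O(\beta)$.

The elements $c_i=g^{-1/2}(a_i)$ satisfy $x=\sum_ic_iE(c_i^*\cdot x)$ for $x\in P$. So $\pi(x)=[E(c_i^*\cdot x\cdot c_j)]$ is an injective $*$-homomorphism of $P$ into $M_k(N)$. On $N$ it agrees with the map $\pi$ from the proof of Lemma \ref{key}. Its image is the range of the normal idempotent $X\mapsto\pi\bigl(\sum_{i,j}c_iX_{ij}E(c_j^*)\bigr)$, and hence is a von Neumann algebra. Since $N'\cap P=\CC\I$, it is a $\mathrm{II}_1$ factor containing $N$ irreducibly and with finite index.

\emph{Step 4: the embedding.} Let $r'=\sum_ic_ic_i^*=\Tr(g^{-1})=r(1+O(\beta))$. The column $\xi=r'^{-1/2}(c_i^*)_i$ is an isometry with $\pi(y)\xi=\xi y$ for $y\in N$. The self-adjoint matrix $H=r'^{-1}[c_i^*\cdot c_j]\in M_k(M)$ is supported on $\pi(\I)$ and commutes with $\pi(P)$. We claim that
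\begin{equation}\label{H}
\|H-\xi\xi^*\|_2=O(\beta)
\end{equation}
for the trace of $M_k(M)$ which equals $1$ on $\xi\xi^*$.

Put $n=m-m_0$. The map $y\mapsto(n(a_i^*,y))_i$ is $N$-bimodular for the left action $\pi$. As in Lemma \ref{key}, it follows from Lemma \ref{basic}\eqref{b3} that
\[
\sum_{i,j}\|n(a_i^*,a_j)\|_2^2=\sum_{i,j}\|n(a_i^*,a_j^*)\|_2^2\leq\|n\|^2r^2.
\]
The inequality holds because the column $(n(a_i^*,a_j^*))_{i,j}$ is the value of $n$ on two matrices of norm $\sqrt{r}$. Together with \eqref{HS} this gives $\|[a_i^*\cdot a_j-a_i^*a_j]\|_2=O(\beta r)$. Passing from $a_i$ to $c_i$ multiplies this matrix on both sides by matrices over $N$ of norm $\|g^{-1/2}\|$. This proves \eqref{H}.

The projection $F=\chi(H)$ commutes with $\pi(P)$ and satisfies $\|F-\xi\xi^*\|_2=O(\beta)$. So its trace is $1+O(\beta^2)$, and $\xi^*F\xi\in N'\cap M$ is a scalar equal to $1-O(\beta^2)$. Normalizing $F\xi$ we get an isometry $\zeta$ with $\pi(y)\zeta=\zeta y$ for $y\in N$ and $\|\zeta-\xi\|=O(\beta)$. Put
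\[
\widetilde{M}=FM_k(M)F,\qquad f=\zeta\zeta^*,
\]
and embed $P$ in $\widetilde{M}$ by $x\mapsto\pi(x)F$. Then (1) holds, and so does (2) with the isomorphism $b\mapsto\zeta b\zeta^*$.

The space $fPf$ corresponds to the range of the element $\varphi\in\sA$ given by $\varphi(b)=\zeta^*\pi(p(b))\zeta$. For $x\in B$ we have
\[
\xi^*\pi(x)\xi=r'^{-1}\sum_j(x\cdot c_j)c_j^*,\qquad r^{-1}(p*p)(x)=r^{-1}\sum_jp(xa_j)a_j^*.
\]
The row $(c_j-a_j)_j$ has norm $O(\beta\sqrt{r})$, and $\|\pi(\ba)\|^2=\|\ba\cdot\ba^*\|=O(r)$. Evaluating on the row $\ba$ we therefore find
\[
\|\varphi-r^{-1}(p*p)p\|_2\leq\|\varphi(\ba)-r^{-1}(p*p)(\ba)\|=O(\beta\sqrt{r}).
\]
By Lemma \ref{symm} this gives $\|\varphi-p\|_2=O(\beta\sqrt{r})$. The range projection $\widetilde{p}$ of $\varphi$ has trace at most $r$, so
\[
\|\widetilde{p}-p\|_2^2\leq2\|\widetilde{p}^\perp p\|_2^2\leq2\|p-\varphi\|_2^2.
\]
This proves (3).
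\end{proof}

\end{document}
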